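\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\dL}{\mathtt{L}}
\newcommand{\dR}{\mathtt{R}}
\newcommand{\restr}{{\upharpoonright}}
\newcommand{\wS}[1]{\mathrm{w}\Sigma_{#1}}
\newcommand{\wP}[1]{\mathrm{w}\Pi_{#1}}
\newcommand{\bS}[1]{\mathbf{\Sigma}^0_{#1}}
\newcommand{\bP}[1]{\mathbf{\Pi}^0_{#1}}
\newcommand{\bD}[1]{\mathbf{\Delta}^0_{#1}}
\newcommand{\BC}[1]{\mathrm{BC}(\bS{#1})}
\newcommand{\then}[1]{\mathbin{\triangleright_{#1}}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\co}{\mathrm{c}}
\newcommand{\myPar}[1]{\medskip\noindent{\bf #1}\ }

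\title{Separation fails on both sides of the weak index hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A class has the separation property if any two of its disjoint members are separated by a set that belongs to the class together with its complement. Every Borel class $\bP{n}$ has this property. For automata on infinite trees, Arnold, Michalewski, and Niwi\'nski showed that it fails on the $\Sigma$ side of the index hierarchy, also for weak automata. Their results leave the $\Pi$ side undecided.

This paper settles the $\Pi$ side of the weak index hierarchy, with the answer opposite to the topological one. For every $n\geq 2$ there are two disjoint languages in the weak class $\Pi_n$ that are not separated by any regular $\bD{n}$ language. More generally, we determine for which classes of the fine hierarchy of Borel sets separation survives the restriction to regular tree languages.

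The proof turns a separator of low Borel complexity into a definable choice function on the binary tree, which cannot exist by a theorem of Gurevich and Shelah.
\end{abstract}

\section{Introduction}

A separation theorem says that two complicated sets can be disjoint only for a simple reason. Two disjoint analytic sets are separated by a Borel set, and two disjoint $\bP{n}$ sets are separated by a $\bD{n}$ set~\cite{kechris}. The dual statements are false. This is an instance of a general pattern: of two distinct dual Wadge classes of Borel sets, exactly one has the separation property~\cite{vanwesep,steel}.

It is natural to ask whether the pattern persists when all the sets, including the separator, have to be recognised by finite automata. For deterministic automata on infinite words it does~\cite{selivanov_words,amn}. For infinite trees, Rabin~\cite{rabin_weak} proved that disjoint B\"uchi languages are separated by a weakly definable one, and Santocanale and Arnold~\cite{santocanale} extended this to the higher classes $\Pi_n$ of non-deterministic automata. On the other side, separation fails for co-B\"uchi languages~\cite{hmn}. Arnold, Michalewski, and Niwi\'nski~\cite{amn} proved that it fails for the classes $\Sigma_n$ of the alternating index hierarchy, adapted this result to weak alternating automata, and asked about the classes $\Pi_n$. To our knowledge, the weak classes $\Pi_n$ have not been decided for any $n\geq 2$.

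Weak automata look like the best candidates for a positive answer, because their index hierarchy~\cite{mostowski} closely follows the Borel one. We denote its classes by $\wS{n}$ and $\wP{n}$. The class $\wP{n}$ is contained in $\bP{n}$~\cite{duparc_murlak}, contains a $\bP{n}$-complete language~\cite{skurczynski}, and for $n=2$ contains all the regular $\bP{2}$ languages~\cite{cms}. In particular, two disjoint $\wP{n}$ languages always have a $\bD{n}$ separator. We show that it may be impossible to make such a separator regular.

\begin{theorem}\label{thm:main}
For every $n\geq 2$ there are disjoint languages $A_n,B_n\in\wP{n}$ such that every regular language separating them is $\bS{n}$-hard or $\bP{n}$-hard. Consequently, $\wP{1}$ is the only one of the classes $\wS{n}$, $\wP{n}$, $n\geq 1$, that has the separation property.
\end{theorem}

The same method applies to the classes of Selivanov's fine hierarchy~\cite{selivanov_terms}, a refinement of the finite Borel levels. We present these classes as $\Gamma(T)$, where $T$ is a finite \emph{description} (Definition~\ref{def:descriptions}). Separation survives only in the cases where it comes down to separating two closed sets.

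\begin{theorem}\label{thm:fine}
Let $T$ be a non-constant description. The class of regular tree languages in $\Gamma(T)$ has the separation property if and only if $T$ begins with $1\then{1}$. In particular, among the difference classes $D_k(\bS{n})$ and their duals, for $k,n\geq 1$, this happens exactly for the duals of $D_k(\bS{1})$.
\end{theorem}

No purely topological argument can prove Theorem~\ref{thm:main}. We rely instead on the following limitation of monadic second-order logic (MSO), which was used in~\cite{clnw} to show that some tree languages are inherently ambiguous.

\begin{theorem}[Gurevich, Shelah~\cite{gurevich_shelah}; see also~\cite{clnw}]\label{thm:choice}
There is no MSO formula $\varphi(X,u)$ over the infinite binary tree such that for every non-empty set of nodes $X$ exactly one $u\in X$ satisfies $\varphi(X,u)$.
\end{theorem}

Our trees carry a set of votes, and the two languages say that the votes are unanimously positive and unanimously negative, respectively. A separator then acts as a voting rule. We prove that a regular $\bD{n}$ rule can depend on only finitely many votes, and the leftmost of them yields a choice function.

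\section{Basic notions}

A \emph{tree} is a function $t\colon\{\dL,\dR\}^*\to\{\circ,\bullet\}$, and $\Tr$ is the set of all trees. The subtree of $t$ in a node $u$ is $t\restr u$. An \emph{antichain} is a set of nodes pairwise incomparable in the prefix order. We write $\langle t,s\rangle$ for the tree with root label $\circ$, left subtree $t$, and right subtree $s$. The language $K\times L$ consists of all trees with the left subtree in $K$ and the right subtree in $L$. Longer tuples and products associate to the right. The tree labelled $\bullet$ everywhere is denoted $y$. The complement of $L$ is $L^\co$, and $[\psi]\in\{0,1\}$ is the truth value of $\psi$.

A set $S$ \emph{separates} $A$ from $B$ if $A\subseteq S\subseteq B^\co$. A class has the \emph{separation property} if any two of its disjoint members are separated by a set $S$ such that $S$ and $S^\co$ are in the class.

\myPar{Automata} A language is \emph{regular} if it is recognised by a non-deterministic parity tree automaton or, equivalently, is definable in MSO~\cite{rabin}.

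An alternating automaton assigns to each state and letter a positive Boolean formula, possibly \emph{true} or \emph{false}, whose atoms are pairs consisting of a direction and a state. It is \emph{weak}~\cite{mss} if its states have priorities that never decrease along transitions. An infinite play of the acceptance game is accepting if the eventual priority is even. Weak automata recognise only regular languages.

For $n\geq 1$, the class $\wS{n}$ consists of the languages of weak automata with priorities in $\{1,\ldots,n\}$, and $\wP{n}$ of those with priorities in $\{0,\ldots,n{-}1\}$. If the constants \emph{true} and \emph{false} are replaced by sink states, as in~\cite{murlak}, these become the indices $(1,n{+}1)$ and $(0,n)$. Both classes are closed under finite unions and intersections, and complementation swaps them. Shifting priorities shows that both are contained in $\wS{n+1}\cap\wP{n+1}$.

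\myPar{Topology} With the product topology, $\Tr$ is homeomorphic to the Cantor space $2^\omega$. Its clopen subsets depend on finitely many nodes, so they belong to $\wS{1}\cap\wP{1}$. We use the standard Borel classes~\cite[Section~22]{kechris}, with the convention that $\bS{0}$ is the class of clopen sets. The class of finite Boolean combinations of $\bS{m}$ sets is $\BC{m}$. Every $\bS{m+1}$ subset of $2^\omega$ is a countable union of $\BC{m}$ sets, and such a union can be made disjoint.

A language $S$ is \emph{$\Gamma$-hard} if every subset of $2^\omega$ in the class $\Gamma$ is a continuous preimage of $S$. For $n\geq 1$ we have $\bS{n}\neq\bP{n}$, so a $\bD{n}$ language is neither $\bS{n}$-hard nor $\bP{n}$-hard.

\begin{fact}[\cite{duparc_murlak}; see also~\cite{murlak}]\label{ft:borel}
For $n\geq 1$ we have $\wS{n}\subseteq\bS{n}$ and $\wP{n}\subseteq\bP{n}$.
\end{fact}

\section{The languages}

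We read a tree $t$ as a list. For $i\geq 0$, its \emph{$i$th tooth} is $t\restr\dR^i\dL$. Its \emph{length} is the least $i$ with $t(\dR^i)=\bullet$, or $\infty$ if there is none. The following languages are variants of those in~\cite{skurczynski,duparc_murlak}.

\begin{definition}
Let $O_0$ be the set of trees with root label $\bullet$, and let $E_0=O_0^\co$. For $m\geq 1$:
\begin{itemize}
\item $t\in P_m$ (resp.\ $t\in Q_m$) if for some even (resp.\ odd) $i$, the $i$th tooth of $t$ is in $O_{m-1}$ and all the earlier teeth are in $E_{m-1}$;
\item $t\in O_m$ (resp.\ $t\in E_m$) if $t$ has a finite length $k$ and an odd (resp.\ even) number of its first $k$ teeth belong to $P_m$.
\end{itemize}
\end{definition}

Clearly $O_m\cap E_m=\emptyset$, and hence $P_m\cap Q_m=\emptyset$.

\begin{lemma}\label{lem:index}
For $m\geq 1$ we have $P_m,Q_m\in\wS{m}$. For $m\geq 0$ we have $O_m,E_m\in\wS{m+1}\cap\wP{m+1}$.
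\end{lemma}

\begin{proof}
The languages $O_0$ and $E_0$ are clopen. Let $m\geq 1$ and proceed by induction.

The automaton for $P_m$ or $Q_m$ follows the rightmost branch in states of priority $1$ that store the parity of the position. At each tooth it either runs a $\wS{m}$ automaton for $E_{m-1}$ and continues, or, if the parity is right, runs a $\wS{m}$ automaton for $O_{m-1}$ and stops.

The automaton for $O_m$ or $E_m$ follows the rightmost branch up to the first $\bullet$. It guesses and verifies which teeth are in $P_m$, and counts them modulo $2$. Both $P_m$ and $P_m^\co$ are in $\wS{m+1}\cap\wP{m+1}$. Giving the counting states priority $1$, we obtain a $\wS{m+1}$ automaton. Giving them priority $0$, we obtain a $\wP{m+1}$ automaton that is correct on trees of finite length. It remains to intersect its language with the set of trees of finite length, which is in $\wS{1}\subseteq\wP{m+1}$.
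\end{proof}

A \emph{slot} of a tree $t$ is a prefix-minimal node $u$ with $t(u)=\bullet$. The \emph{vote} in the slot $u$ is the tree $t\restr u\dL$.

\begin{definition}
For $n\geq 2$, let $A_n$ (resp.\ $B_n$) be the set of trees that have at least one slot and all of whose votes are in $O_{n-1}$ (resp.\ $E_{n-1}$).
\end{definition}

\begin{lemma}\label{lem:AB}
The languages $A_n$ and $B_n$ are disjoint and belong to $\wP{n}$.
\end{lemma}

\begin{proof}
Disjointness follows from $O_{n-1}\cap E_{n-1}=\emptyset$. The existence of a slot is a $\wS{1}$ condition, and $\wS{1}\subseteq\wP{n}$. To check the votes, a state of priority $0$ is sent to both children of each node labelled $\circ$. At a slot it starts the $\wP{n}$ automaton from Lemma~\ref{lem:index} on the vote.
\end{proof}

It remains to prove that the regular separators of these languages are hard. We first study how a fixed automaton perceives a single vote.

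\section{Types}
\label{sec:types}

Let $S$ be a regular language and fix a non-deterministic parity automaton for $S$. The \emph{type} of a tree is the set of states from which it is accepted. We write $t\equiv t'$ if $t$ and $t'$ have the same type. There are finitely many $\equiv$-classes, each of them is regular, and $S$ is a union of some of them. Cutting and pasting runs gives the usual substitution property.

\begin{fact}\label{ft:subst}
Let $X$ be a possibly infinite antichain. Assume that $t$ and $t'$ agree on the nodes with no prefix in $X$, and that $t\restr u\equiv t'\restr u$ for all $u\in X$. Then $t\equiv t'$.
\end{fact}

We will need our reductions to be continuous only up to types.

\begin{definition}
A function $g\colon 2^\omega\to\Tr$ is \emph{realisable} if there is a continuous $f\colon 2^\omega\to\Tr$ with $f(x)\equiv g(x)$ for all $x$.
\end{definition}

If $g$ is realisable then $g^{-1}(S)$ is a continuous preimage of $S$. Moreover, take a fixed tree, an antichain $X$, and realisable functions $g_u$ for $u\in X$. By Fact~\ref{ft:subst}, the function that plugs $g_u(x)$ into each $u\in X$ is again realisable.

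The next lemma says that two fixed types suffice to express all the sets in $\BC{m}$, although the levels of these sets in the difference hierarchy are unbounded.

\begin{lemma}\label{lem:types}
\begin{enumerate}
\item[(a)] For $m\geq 0$ there are trees $o_m\in O_m$ and $e_m\in E_m$ such that every $g\colon 2^\omega\to\{o_m,e_m\}$ with $g^{-1}(o_m)\in\BC{m}$ is realisable.
\item[(b)] For $m\geq 1$ there are trees $p_m\in P_m$, $q_m\in Q_m$, and $z_m\notin P_m\cup Q_m$ such that every $g\colon 2^\omega\to\{p_m,q_m,z_m\}$ with $g^{-1}(p_m),g^{-1}(q_m)\in\bS{m}$ is realisable.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $s^it$ for the tuple $\langle s,\ldots,s,t\rangle$ with $i$ copies of $s$, and $st$ for $\langle s,t\rangle$. Let $N=2\cdot h!$, where $h$ is the number of types. The operation $t\mapsto st$ induces a function on types. Therefore
\begin{equation}\label{eq:pump}
s^it\equiv s^jt\qquad\text{whenever $i,j\geq N$ and $N$ divides $i-j$.}
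\end{equation}
Item~(a) for $m=0$ holds for any choice of the two trees, because $g$ is then continuous. Let $m\geq 1$.

\medskip\noindent\emph{Item~(a) for $m-1$ implies Item~(b) for $m$.} Put $o=o_{m-1}$ and $e=e_{m-1}$. Let $z_m$ be the tree of infinite length with all teeth equal to $e$, and let
\[p_m=e^N\,o\,z_m,\qquad q_m=e^{N+1}\,o\,z_m.\]
As $N$ is even, these trees belong to the required sets.

Given $g$, partition $g^{-1}(p_m)$ into sets $C_1,C_2,\ldots$ and $g^{-1}(q_m)$ into sets $C'_1,C'_2,\ldots$, all in $\BC{m-1}$ and possibly empty. Let $g'(x)$ be obtained from $z_m$ by changing the tooth number $Nj$ to $o$ if $x\in C_j$, and the tooth number $Nj+1$ to $o$ if $x\in C'_j$. Each tooth is a realisable function of $x$, so $g'$ is realisable. The tree $g'(x)$ equals $e^{Nj}o\,z_m$ on $C_j$, equals $e^{Nj+1}o\,z_m$ on $C'_j$, and equals $z_m$ elsewhere. By~\eqref{eq:pump} we have $g'(x)\equiv g(x)$ for all $x$.

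\medskip\noindent\emph{Item~(b) for $m$ implies Item~(a) for $m$.} Put $p=p_m$, $z=z_m$, and
\[e_m=p^N z^N y\in E_m,\qquad o_m=p^{N+1}z^{2N-1}y\in O_m.\]
Let $C=g^{-1}(o_m)$ be a Boolean combination of sets $U_1,\ldots,U_r\in\bS{m}$. Define
\[J(x)=\{j\mid x\in U_j\},\qquad k(x)=N\cdot\big(1+|J(x)|\big)+[x\in C].\]
The number $k(x)$ depends only on $J(x)$. Since $N\geq 2$, the inclusion $J(x)\subseteq J(x')$ implies $k(x)\leq k(x')$. Hence each set $\{x\mid k(x)>i\}$ is a finite union of finite intersections of the sets $U_j$, and so belongs to $\bS{m}$.

Let $M=N(r+3)$ and $g'(x)=p^{k(x)}z^{M-k(x)}y$. For $i<M$, the $i$th tooth of $g'(x)$ is $p$ if $k(x)>i$ and $z$ otherwise. Thus $g'$ is realisable by Item~(b). Both exponents are at least $N$. Modulo $N$ they equal $0$ and $0$ if $x\notin C$, and $1$ and $-1$ if $x\in C$. Again~\eqref{eq:pump} gives $g'(x)\equiv g(x)$.
\end{proof}

\section{Construction of the reductions}

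In this section we prove Theorem~\ref{thm:main}. The two lemmas are stated in the generality needed for Theorem~\ref{thm:fine}.

Let $I$ be a finite set of trees and $X$ an infinite antichain. The set $I^X$ of \emph{assignments} is compact in the product topology, with $I$ discrete. For $\alpha\in I^X$, let $t[\alpha]$ be the tree in which the nodes with no prefix in $X$ are labelled $\circ$, while each $u\in X$ is labelled $\bullet$ and has the left subtree $\alpha(u)$ and the right subtree $y$. The slots of $t[\alpha]$ are the elements of $X$, and its votes are given by $\alpha$. For a language $K$, let $\cl_X(K)$ be the closure of $\{\alpha\in I^X\mid t[\alpha]\in K\}$.

\begin{lemma}\label{lem:common}
Let $K_0,K_1$ be regular languages and let $v_0,v_1\in I$ be distinct. Assume that for every infinite antichain $X$:
\begin{enumerate}
\item $\{v_0,v_1\}^X\subseteq\cl_X(K_0)\cup\cl_X(K_1)$;
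\item for $j=0,1$, the constant assignment with value $v_j$ belongs to $\cl_X(K_j)$.
\end{enumerate}
Then $\cl_X(K_0)\cap\cl_X(K_1)\neq\emptyset$ for some infinite antichain $X$.
\end{lemma}

\begin{proof}
Assume that the two closures are always disjoint, and put $F_X=\{v_0,v_1\}^X\cap\cl_X(K_1)$. By the first assumption, $F_X$ is clopen in $\{v_0,v_1\}^X$. By compactness, membership in $F_X$ depends only on a finite set $Y\subseteq X$ of coordinates.

Call $u\in X$ \emph{pivotal} if there are two assignments in $\{v_0,v_1\}^X$ that differ only at $u$, exactly one of which is in $F_X$. All pivotal nodes lie in $Y$. There is at least one: start from the constant assignment $v_0$ and change the coordinates in $Y$ to $v_1$ one at a time. By the second assumption, this leads from outside $F_X$ into $F_X$.

We claim that being pivotal is expressed by one MSO formula in the variables $X$ and $u$. An assignment is coded by a partition of $X$ into $|I|$ sets. Fix a non-deterministic parity automaton for $K_1$. The condition $t[\alpha]\in K_1$ holds if and only if the nodes with no proper prefix in $X$ can be labelled by states so that:
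\begin{itemize}
\item the root has an initial state, and transitions over $\circ$ are respected at the nodes outside $X$;
\item the parity condition holds on every branch that avoids $X$;
\item the subtree $t[\alpha]\restr u$ is accepted from the state at $u$, for every $u\in X$.
\end{itemize}
The last item refers only to a fixed finite relation between states and elements of $I$, so all this is expressible in MSO. Further, $\alpha\in\cl_X(K_1)$ says that for each finite subset of $X$ some $\alpha'$ agrees with $\alpha$ on it and satisfies $t[\alpha']\in K_1$. Finiteness is definable in MSO on the binary tree, and the claim follows.

Now, given any non-empty set of nodes, let $X$ be the antichain of its prefix-minimal elements. If $X$ is finite, choose its lexicographically least element. Otherwise choose the lexicographically least pivotal element of $X$. This is an MSO-definable choice, contradicting Theorem~\ref{thm:choice}.
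\end{proof}

A common point of the two closures gives a reduction. As in Section~\ref{sec:types}, realisability refers to an arbitrary fixed automaton.

\begin{lemma}\label{lem:reduction}
Let $n\geq 2$ and $\alpha\in\cl_X(K_0)\cap\cl_X(K_1)$. Assume that every function $2^\omega\to I$ with all fibres in $\BC{n-1}$ is realisable. Then for all disjoint $U_0,U_1\in\bS{n}$ there is a realisable $g$ such that $g(U_0)\subseteq K_0$, $g(U_1)\subseteq K_1$, and $g(x)=t[\alpha]$ for $x\notin U_0\cup U_1$.
\end{lemma}

\begin{proof}
Enumerate $X$ as $u_0,u_1,\ldots$ Partition $U_0$ into sets $C_0,C_2,\ldots$ and $U_1$ into sets $C_1,C_3,\ldots$, all in $\BC{n-1}$. For each $j$ choose an assignment $\alpha_j$ that agrees with $\alpha$ on $u_0,\ldots,u_{j-1}$ and satisfies $t[\alpha_j]\in K_{j\bmod 2}$. Put $g(x)=t[\alpha_j]$ for $x\in C_j$, and $g(x)=t[\alpha]$ for $x\notin U_0\cup U_1$.

The vote of $g(x)$ in the slot $u_i$ equals $\alpha_j(u_i)$ if $x\in C_j$ with $j\leq i$, and equals $\alpha(u_i)$ in all other cases. As a function of $x$, its fibres are Boolean combinations of $C_0,\ldots,C_i$, so it is realisable. The rest of the tree $g(x)$ does not depend on $x$. Thus $g$ is realisable.
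\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let a regular language $S$ separate $A_n$ from $B_n$, and take the types of an automaton for $S$. Apply Lemma~\ref{lem:common} with
\[v_0=e_{n-1},\quad v_1=o_{n-1},\quad I=\{v_0,v_1\},\quad K_0=S^\co,\quad K_1=S.\]
Its first assumption is trivial. The second holds because the constant assignments give trees in $B_n$ and $A_n$, respectively. We obtain some $\alpha\in\cl_X(S^\co)\cap\cl_X(S)$, and Lemma~\ref{lem:reduction} applies by Lemma~\ref{lem:types}(a).

Let $Z\in\bS{n}$. If $t[\alpha]\notin S$, take $U_0=\emptyset$ and $U_1=Z$ to get a realisable $g$ with $g^{-1}(S)=Z$. If $t[\alpha]\in S$, take $U_0=Z$ and $U_1=\emptyset$ to get $g^{-1}(S)=Z^\co$. So $S$ is $\bS{n}$-hard or $\bP{n}$-hard. By Fact~\ref{ft:borel} it is not in $\wS{n}\cap\wP{n}$. Together with Lemma~\ref{lem:AB}, this shows that separation fails for $\wP{n}$ when $n\geq 2$.

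Two disjoint $\wP{1}$ languages are closed, so by compactness a clopen set separates them. The failure for $\wS{n}$ is known~\cite{amn}, and also follows from Lemma~\ref{lem:types}(b). Indeed, let a regular $S$ separate $P_n$ from $Q_n$, where $n\geq 1$. If $z_n\notin S$ then the functions with values $p_n,z_n$ show that $S$ is $\bS{n}$-hard. Otherwise the functions with values $q_n,z_n$ show that $S$ is $\bP{n}$-hard.
\end{proof}

\section{The fine hierarchy}

This section is devoted to Theorem~\ref{thm:fine}. The classes are generated by the operation of two-sided separated union, known from the Wadge hierarchy~\cite{louveau}. They are a presentation of the fine hierarchy~\cite{selivanov_terms}, but the proofs use only the definition below.

\begin{definition}\label{def:descriptions}
The constants $0$ and $1$ are \emph{descriptions}. If $T$ and $T'$ are descriptions and $n\geq 1$, then $T\then{n}T'$ is a description, provided that all indices in $T$ are at least $n$, all indices in $T'$ are greater than $n$, and $T'$ begins with $0$. The operation associates to the left. By $T^\beta$ we denote $T$ with its first constant replaced by $\beta$.

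In a given space, $\Gamma(0)$ contains only $\emptyset$, and $\Gamma(1)$ contains only the whole space. The class $\Gamma(T\then{n}T')$ consists of the sets
\begin{equation}\label{eq:bisep}
Z=\big(Z_0\setminus(U\cup V)\big)\ \cup\ (U\cap Z_1)\ \cup\ (V\setminus Z_2),
\end{equation}
where $U,V\in\bS{n}$ are disjoint, $Z_0\in\Gamma(T)$, and $Z_1,Z_2\in\Gamma(T')$.
\end{definition}

\begin{example}
We have $\Gamma(0\then{n}0)=\bS{n}$ and $\Gamma(1\then{n}0)=\bP{n}$. A step $\then{n}0$ adds one $\bS{n}$ set and removes another, disjoint from the first. Applying $k$ such steps to $0$ gives the difference class $D_k(\bS{n})$, and applying them to $1$ gives its dual.
\end{example}

\begin{lemma}\label{lem:classes}
\begin{enumerate}
\item $\Gamma(T)$ is closed under continuous preimages, and $\Gamma(T^1)$ consists of the complements of the sets in $\Gamma(T^0)$.
\item If all indices in $T$ are at least $m$, $C\in\bD{m}$, and $Z,Z'\in\Gamma(T)$, then $(Z\cap C)\cup(Z'\setminus C)\in\Gamma(T)$.
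\item If $T$ is non-constant then $\Gamma(T)$ contains $\emptyset$ and the whole space.
\item In the Cantor space, $\Gamma(T^0)\neq\Gamma(T^1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
All items follow by induction. Complementing~\eqref{eq:bisep} complements $Z_0$ and swaps $(U,Z_1)$ with $(V,Z_2)$. For Item~2, glue each of the five components of~\eqref{eq:bisep} along $C$. A description beginning with $0$ admits $\emptyset$, so for Item~3 take $Z_1=Z_2=\emptyset$ and let $U$ or $V$ be the whole space.

For Item~4, apply the reduction property of $\bS{n}$~\cite[Theorem~22.16]{kechris} to a universal pair of $\bS{n}$ sets. This gives a disjoint pair whose sections are all the disjoint pairs of $\bS{n}$ sets. Substituting it into~\eqref{eq:bisep}, with independent parameters for the other components, shows that $\Gamma(T)$ has a universal set. By the diagonal argument, $\Gamma(T)$ is not closed under complement.
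\end{proof}

\subsection{The positive case}

Here the classical argument works, because it uses nothing but the given sets and a clopen set.

\begin{proposition}\label{pro:positive}
If $T$ begins with $1\then{1}$ then the regular languages in $\Gamma(T)$ have the separation property.
\end{proposition}

\begin{proof}
The constraints on indices force $T=1\then{1}T_1\then{1}\cdots\then{1}T_r$. Let $A,B\in\Gamma(T)$ be regular and disjoint. The set $A$ arises from $\Tr$ by $r$ applications of~\eqref{eq:bisep}. Let $W_A$ be the union of the open sets $U,V$ used in them. Then $W_A^\co\subseteq A$. Starting from $\emptyset$ instead of $\Tr$ shows that $A\cap W_A\in\Gamma(T^0)$. Define $W_B$ in the same way.

The closed sets $W_A^\co$ and $W_B^\co$ are disjoint, so there is a clopen $C$ with $W_A^\co\subseteq C\subseteq W_B$. The language $S=(C\setminus B)\cup(A\setminus C)$ is regular and separates $A$ from $B$. On $C$ it agrees with $B^\co\in\Gamma(T^0)$ and with $(B\cap W_B)^\co\in\Gamma(T^1)$. Outside $C$ it agrees with $A\cap W_A\in\Gamma(T^0)$ and with $A\in\Gamma(T^1)$. By Lemma~\ref{lem:classes}, $S\in\Gamma(T^0)\cap\Gamma(T^1)$.
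\end{proof}

\subsection{Extending a witness}

A \emph{witness} for $T$ is a pair of disjoint regular languages in $\Gamma(T)$ such that every regular language separating them is $\Gamma(T^0)$-hard or $\Gamma(T^1)$-hard. By Items~1 and~4 of Lemma~\ref{lem:classes}, such a separator is not in $\Gamma(T^0)\cap\Gamma(T^1)$. Thus a witness refutes the separation property.

For languages $K,L$ and $n\geq 1$ put
\[K\then{n}L=\big(K\times(P_n\cup Q_n)^\co\times\Tr\big)\ \cup\ \big(\Tr\times P_n\times L\big)\ \cup\ \big(\Tr\times Q_n\times L^\co\big).\]
This operation preserves regularity. If $K\in\Gamma(T)$ and $L\in\Gamma(T')$, then both $K\then{n}L$ and $K\then{n}L^\co$ are in $\Gamma(T\then{n}T')$. If $A$ and $B$ are disjoint, so are $A\then{n}L$ and $B\then{n}L^\co$. For descriptions $T$ beginning with $0$ we can therefore define disjoint regular languages $G_T,H_T\in\Gamma(T)$ by
\[G_0=H_0=\emptyset,\qquad G_{T\then{n}T'}=G_T\then{n}G_{T'},\qquad H_{T\then{n}T'}=H_T\then{n}G_{T'}^\co.\]

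Now fix an automaton and the trees from Lemma~\ref{lem:types}. For $T$ beginning with $0$, define a default tree $d_T\notin G_T\cup H_T$ by $d_0=y$ and $d_{T\then{n}T'}=\langle d_T,z_n,d_{T'}\rangle$. We also define \emph{$T$-maps}. The only $0$-map is the constant $y$. A $(T\then{n}T')$-map is a function $x\mapsto\langle g(x),s(x),g'(x)\rangle$, where $g$ is a $T$-map, $g'$ is a $T'$-map, and $s\colon 2^\omega\to\{p_n,q_n,z_n\}$ satisfies $s^{-1}(p_n),s^{-1}(q_n)\in\bS{n}$. An induction on $T$ using Lemma~\ref{lem:types}(b) gives the following.

\begin{fact}\label{ft:maps}
Every $T$-map is realisable, and the constant $d_T$ is a $T$-map. If all indices in $T$ are at least $m$, then a function that agrees with some $T$-map on each piece of a finite partition into $\bD{m}$ sets is a $T$-map.
\end{fact}

\begin{lemma}\label{lem:maps}
Let $T$ begin with $0$, let $\beta\in\{0,1\}$, and let $Z\in\Gamma(T^\beta)$ be a subset of $2^\omega$. There is a $T$-map $g$ such that $g^{-1}(R)=Z$ for every set $R$ that separates $G_T$ from $H_T$ and satisfies $[d_T\in R]=\beta$.
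\end{lemma}

\begin{proof}
For $T=0$ the constant map works. Let $T=T_0\then{n}T'$ and let $Z$ be as in~\eqref{eq:bisep}. Write $G=G_{T'}$. Apply the inductive assumption to $T'$, with $\beta=0$ and $R=G$, to get $T'$-maps $g_1,g_2$ with $g_i^{-1}(G)=Z_i$. Put
\[\big(s(x),g'(x)\big)=\begin{cases}(p_n,g_1(x))&\text{if $x\in U$,}\\(q_n,g_2(x))&\text{if $x\in V$,}\\(z_n,d_{T'})&\text{otherwise.}\end{cases}\]
As $U,V\in\bD{n+1}$, Fact~\ref{ft:maps} shows that $g'$ is a $T'$-map. These functions have the following property, whatever the set $Z_0$ is.
\begin{itemize}
\item[$(\star)$] Let $A,B$ be any languages, let $R$ separate $A\then{n}G$ from $B\then{n}G^\co$, and put $R_0=\{t\mid\langle t,z_n,d_{T'}\rangle\in R\}$. Then $R_0$ separates $A$ from $B$. Moreover, if $g_0^{-1}(R_0)=Z_0$ then the function $g=\langle g_0,s,g'\rangle$ satisfies $g^{-1}(R)=Z$.
\end{itemize}
The first part holds because $z_n\notin P_n\cup Q_n$. For $x\in U\cup V$, the tree $g(x)$ lies in $A\then{n}G$ if $x\in Z$, and in $B\then{n}G^\co$ otherwise. For the remaining $x$, we have $g(x)\in R$ if and only if $g_0(x)\in R_0$. This proves $(\star)$.

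Take $A=G_{T_0}$, $B=H_{T_0}$, and the $T_0$-map $g_0$ given by the inductive assumption for $\beta$ and $Z_0$. Since $[d_{T_0}\in R_0]=[d_T\in R]$, property $(\star)$ concludes the proof.
\end{proof}

\begin{lemma}\label{lem:step}
If $T$ has a witness then so does every description $T\then{n}T'$.
\end{lemma}

\begin{proof}
Let $(A,B)$ be a witness for $T$. The languages $A\then{n}G_{T'}$ and $B\then{n}G_{T'}^\co$ are regular, disjoint, and in $\Gamma(T\then{n}T')$. Let a regular $S$ separate them, and take the types of an automaton for $S$. The set $S_0=\{t\mid\langle t,z_n,d_{T'}\rangle\in S\}$ is a union of $\equiv$-classes, so it is regular. It separates $A$ from $B$, so it is $\Gamma(T^\beta)$-hard for some $\beta$.

Let $Z\in\Gamma(T^\beta\then{n}T')$ be as in~\eqref{eq:bisep}. Choose a continuous $g_0$ with $g_0^{-1}(S_0)=Z_0$, and define $s,g'$ as in the previous proof. The function $\langle g_0,s,g'\rangle$ is realisable, and by $(\star)$ the preimage of $S$ under it is $Z$.
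\end{proof}

\subsection{The first step}

Theorem~\ref{thm:main} provides a witness for $1\then{n}0$ when $n\geq 2$. One more family of witnesses is needed.

\begin{lemma}\label{lem:first}
If $n\geq 2$ and $T'$ is non-constant, then the description $1\then{n}T'$ has a witness.
\end{lemma}

\begin{proof}
Each vote will now carry two bits. A vote is \emph{proper} if both its immediate subtrees are in $O_{n-1}\cup E_{n-1}$. A proper vote is \emph{red} if its left subtree is in $O_{n-1}$, and \emph{blue} otherwise. Its \emph{sign} is $+$ if its right subtree is in $O_{n-1}$, and $-$ otherwise. All these properties are $\bD{n}$.

Let $M_{\mathrm{red}}$ (resp.\ $M_{\mathrm{blue}}$) contain the trees that have a slot and in which all votes are red (resp.\ blue). For signs $\varepsilon,\delta$, let $M_{\varepsilon\delta}$ contain the trees in which all votes are proper, both colours occur, all red votes have sign $\varepsilon$, and all blue votes have sign $\delta$. These six languages are regular, pairwise disjoint, and in $\bD{n+1}$. Write $G,H$ for $G_{T'},H_{T'}$, and define the disjoint regular languages
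\begin{align*}
A&=(M_{\mathrm{blue}}\times\Tr)\ \cup\ \big((M_{++}\cup M_{+-})\times G\big)\ \cup\ (M_{-+}\times H^\co),\\
B&=(M_{\mathrm{red}}\times\Tr)\ \cup\ \big((M_{++}\cup M_{-+})\times H\big)\ \cup\ (M_{+-}\times G^\co).
\end{align*}

\noindent\emph{Membership in the class.} Order the nodes in type $\omega$. Let $V'$ be the set of trees in which the first slot whose vote is not blue exists and holds a red vote of sign $-$. Let $U'$ be the set of the remaining trees outside $M_{\mathrm{blue}}$. Splitting according to the position of that slot shows that both sets are countable unions of $\bD{n}$ sets; here $U'$ also contains the closed set of trees without slots. We have $M_{++}\cup M_{+-}\subseteq U'$ and $M_{-+}\subseteq V'$. Thus $A$ has the form~\eqref{eq:bisep} with $Z_0=\Tr$, $U=U'\times\Tr$, $V=V'\times\Tr$, and
\[Z_1=(M_{++}\cup M_{+-})\times G,\qquad Z_2=(M_{-+}\times H^\co)^\co.\]
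The indices in $T'$ are at least $n+1$, so $Z_1,Z_2\in\Gamma(T')$ by Lemma~\ref{lem:classes}. Hence $A\in\Gamma(1\then{n}T')$. The argument for $B$ is symmetric.

\medskip\noindent\emph{Hardness.} Let a regular $S$ separate $A$ from $B$. Take the types of an automaton for $S$, and put $d=d_{T'}$. The section $S_t=\{s\mid\langle t,s\rangle\in S\}$ depends only on the type of $t$. Therefore the languages
\[K_j=\{t\mid\text{$S_t$ separates $G$ from $H$, and $[d\in S_t]=j$}\},\qquad j=0,1,\]
are regular. We have $S_t=G$ for $t\in M_{+-}$ and $S_t=H^\co$ for $t\in M_{-+}$. As $d\notin G\cup H$, it follows that
\[M_{+-}\subseteq K_0,\qquad M_{-+}\subseteq K_1,\qquad M_{++}\subseteq K_0\cup K_1.\]

Let $I$ consist of the four votes $\langle s,s'\rangle$ with $s,s'\in\{o_{n-1},e_{n-1}\}$. Let $v_0$ and $v_1$ be its red and blue elements of sign $+$, respectively. Consider an infinite antichain $X$. Changing one coordinate of the constant assignment $v_0$ to the blue vote of sign $-$ gives a tree in $M_{+-}$. Any coordinate can be used, so this constant assignment lies in $\cl_X(K_0)$. Symmetrically, the constant assignment $v_1$ lies in $\cl_X(K_1)$. All the other assignments in $\{v_0,v_1\}^X$ give trees in $M_{++}$. So Lemma~\ref{lem:common} provides some $X$ and $\alpha\in\cl_X(K_0)\cap\cl_X(K_1)$. Lemma~\ref{lem:types}(a), applied to both components of a vote, shows that Lemma~\ref{lem:reduction} applies.

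Put $\beta=[\langle t[\alpha],d\rangle\in S]$, and let $Z\in\Gamma(\beta\then{n}T')$ be a subset of $2^\omega$ of the form~\eqref{eq:bisep}. Take the realisable $g$ from Lemma~\ref{lem:reduction} for $U_0=U$ and $U_1=V$. Define $h$ as follows:
\begin{itemize}
\item on $U$ it is the $T'$-map from Lemma~\ref{lem:maps} for the bit $0$ and the set $Z_1$;
\item on $V$ it is the $T'$-map from Lemma~\ref{lem:maps} for the bit $1$ and the set $Z_2^\co$;
\item elsewhere it equals $d$.
\end{itemize}
By Fact~\ref{ft:maps}, $h$ is realisable. For $x\in U$ we have $g(x)\in K_0$, so $h(x)\in S_{g(x)}$ if and only if $x\in Z_1$. For $x\in V$ we have $g(x)\in K_1$, so $h(x)\in S_{g(x)}$ if and only if $x\notin Z_2$. For the remaining $x$ we have $[h(x)\in S_{g(x)}]=\beta=[x\in Z]$. Thus $Z$ is the preimage of $S$ under the realisable function $\langle g,h\rangle$, and $S$ is $\Gamma(\beta\then{n}T')$-hard.
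\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fine}]
Write $T=\beta\then{n_1}T_1\then{n_2}\cdots\then{n_r}T_r$. If $\beta=1$ and $n_1=1$, use Proposition~\ref{pro:positive}. If $\beta=1$ and $n_1\geq 2$, then $1\then{n_1}T_1$ has a witness by Theorem~\ref{thm:main} or Lemma~\ref{lem:first}. If $\beta=0$, then $(\emptyset,\emptyset)$ is a witness for $0$, since every language is $\Gamma(0)$-hard or $\Gamma(1)$-hard. In the last two cases, repeated use of Lemma~\ref{lem:step} gives a witness for $T$.
\end{proof}

\section{Why are long votes needed?}

The languages $A_n$ and $B_n$ have an obvious $\bD{n}$ separator: order the nodes in type $\omega$ and check whether the first slot exists and holds a vote in $O_{n-1}$. Theorem~\ref{thm:main} shows that this set is not regular, whatever the order.

The lack of a definable first slot would not by itself prevent separation. Suppose that we allowed only votes of length at most $k$. Let the \emph{weight} of a vote of length $\ell$ be the number of its first $\min(\ell,k)$ teeth that belong to $P_{n-1}$. For each $j$, the existence of a vote of weight at least $j$ is a $\wS{n-1}$ condition. Hence the language ``there is a slot and the maximal weight of a vote is odd'' is a Boolean combination of $\wS{n-1}$ languages. It belongs to $\wS{n}\cap\wP{n}$ and separates the restricted versions of $A_n$ and $B_n$.

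Without a bound on the length there need not be a maximal weight. This freedom is what Lemma~\ref{lem:reduction} uses: the vote in the $i$th slot may depend on $i+1$ sets, while the automaton still sees only two types.

\section{Conclusions}

The separation property fails on both sides of every level $n\geq 2$ of the weak index hierarchy, so the pattern known from Borel sets and from infinite words does not carry over to infinite trees. Throughout the fine hierarchy, regular languages retain the property only where a clopen set can do the work.

The argument depends on the gap between $\BC{n-1}$ and $\bS{n}$, and we make no claim about the classes $\Pi_n$ of automata that are not weak. We also do not treat the Borel Wadge classes outside the fine hierarchy, such as the transfinite levels of the difference hierarchies.

\begin{thebibliography}{99}
\small

\bibitem{amn} A.~Arnold, H.~Michalewski, D.~Niwi\'nski. On the separation question for tree languages. \emph{Theory Comput. Syst.} 55(4):833--855, 2014. Conference version in \emph{STACS 2012}, 396--407.

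\bibitem{clnw} A.~Carayol, C.~L\"oding, D.~Niwi\'nski, I.~Walukiewicz. Choice functions and well-orderings over the infinite binary tree. \emph{Cent. Eur. J. Math.} 8(4):662--682, 2010.

\bibitem{cms} F.~Cavallari, H.~Michalewski, M.~Skrzypczak. A characterisation of $\mathbf{\Pi}^0_2$ regular tree languages. In \emph{MFCS}, 2017.

\bibitem{duparc_murlak} J.~Duparc, F.~Murlak. On the topological complexity of weakly recognizable tree languages. In \emph{FCT}, 2007.

\bibitem{gurevich_shelah} Y.~Gurevich, S.~Shelah. Rabin's uniformization problem. \emph{J. Symb. Log.} 48(4):1105--1119, 1983.

\bibitem{hmn} S.~Hummel, H.~Michalewski, D.~Niwi\'nski. On the Borel inseparability of game tree languages. In \emph{STACS}, 2009.

\bibitem{kechris} A.~S.~Kechris. \emph{Classical Descriptive Set Theory}. Springer, 1995.

\bibitem{louveau} A.~Louveau. Some results in the Wadge hierarchy of Borel sets. In \emph{Cabal Seminar 79--81}, Springer, 1983.

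\bibitem{mostowski} A.~W.~Mostowski. Hierarchies of weak automata and weak monadic formulas. \emph{Theoret. Comput. Sci.} 83:323--335, 1991.

\bibitem{mss} D.~E.~Muller, A.~Saoudi, P.~E.~Schupp. Alternating automata, the weak monadic theory of the tree, and its complexity. In \emph{ICALP}, 275--283, 1986.

\bibitem{murlak} F.~Murlak. Weak index versus Borel rank. In \emph{STACS}, 573--584, 2008.

\bibitem{rabin} M.~O.~Rabin. Decidability of second-order theories and automata on infinite trees. \emph{Trans. Amer. Math. Soc.} 141:1--35, 1969.

\bibitem{rabin_weak} M.~O.~Rabin. Weakly definable relations and special automata. In \emph{Mathematical Logic and Foundations of Set Theory}, 1--23, North-Holland, 1970.

\bibitem{santocanale} L.~Santocanale, A.~Arnold. Ambiguous classes in $\mu$-calculi hierarchies. \emph{Theoret. Comput. Sci.} 333:265--296, 2005.

\bibitem{selivanov_terms} V.~Selivanov. Fine hierarchies and Boolean terms. \emph{J. Symb. Log.} 60(1):289--317, 1995.

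\bibitem{selivanov_words} V.~Selivanov. Fine hierarchy of regular $\omega$-languages. \emph{Theoret. Comput. Sci.} 191:37--59, 1998.

\bibitem{skurczynski} J.~Skurczy\'nski. The Borel hierarchy is infinite in the class of regular sets of trees. \emph{Theoret. Comput. Sci.} 112:413--418, 1993.

\bibitem{steel} J.~R.~Steel. Determinateness and the separation property. \emph{J. Symb. Log.} 46(1):41--44, 1981.

\bibitem{vanwesep} R.~Van~Wesep. Separation principles and the axiom of determinateness. \emph{J. Symb. Log.} 43(1):77--81, 1978.

\end{thebibliography}

\end{document}
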